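\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\asd}{\alpha_{\mathrm{SD}}}
\newcommand{\areg}{\alpha_{\mathrm{SD}}^{\mathrm{reg}}}

\begin{document}

\title{The Approximation Ratio of the Optimal Seller-Dominant Mechanism in Bilateral Trade and Two-Sided Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bilateral trade, the best fixed price secures a $0.738$ fraction of the first-best welfare, and a buyer's offer subject to a reserve secures $0.8015$. Both mechanisms give the seller a dominant strategy and need no subsidy, whatever the buyer's value. How much can an arbitrary mechanism with these two properties guarantee?

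For regular seller distributions we determine the answer exactly. It is the value $\rho_\star\approx0.841$ of an explicit one-parameter problem. For arbitrary distributions we prove a guarantee $\rho_\flat\approx0.823$, which is within $0.02$ of optimal. Both guarantees hold without loss in every market with independent unit-supply sellers and gross-substitutes buyers. They use no prior about the buyers and hold for each profile of buyer valuations. They can be attained with dominant strategies for all agents and no expected deficit, or with dominant strategies for the sellers and no deficit in any realization.

The mechanism gives each buyer value the least trade that meets the welfare target. A supporting line of the procurement cost then reduces its budget constraint to that of a single equal-profit seller. The same sellers give the matching upper bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

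A seller holds an item of private value $S$, and a buyer would derive the private value $B$ from it. Efficiency calls for trade whenever $B>S$. Myerson and Satterthwaite~\cite{MS83} proved that incentives, voluntary participation and budget balance generally rule this out. Two worst-case welfare ratios are now known exactly. A fixed price guarantees $0.738\ldots$~\cite{JGC26,LSD26}. The optimal Bayesian mechanism, which is tuned to both distributions and breaks even on average over both, guarantees $0.888\ldots$~\cite{LQW26}.

The appeal of a fixed price is its robustness. The seller need not speculate about the buyer, and the designer cannot lose money by misjudging her. Even the welfare guarantee can be obtained from the seller's distribution alone~\cite{CW23}. We show that most of the distance from $0.738$ to $0.888$ can be covered while keeping these three features, even in markets with many goods and multidimensional buyers.

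\subsection{The seller-dominant welfare ratio}

Let $S\sim F_S$ and $B\sim F_B$ be independent and nonnegative, with finite means. A mechanism maps reports $(b,s)$ to a trade probability $x(b,s)$, a buyer payment $p(b,s)$ and a seller receipt $r(b,s)$, all averaged over its coins. Put $X(b):=\E[x(b,S)]$ and $P(b):=\E[p(b,S)]$. We call the mechanism \emph{seller-dominant} if, for all $b,b',s,s'\ge0$,
\begin{align}
r(b,s)-s\,x(b,s)&\ge\max\{0,\ r(b,s')-s\,x(b,s')\},\label{eq:seller}\\
bX(b)-P(b)&\ge\max\{0,\ bX(b')-P(b')\},\label{eq:buyer}\\
P(b)&\ge\E[r(b,S)].\label{eq:budget}
\end{align}
Thus the seller has a dominant strategy, the buyer is Bayesian, and no buyer value causes an expected deficit. None of the three conditions involves $F_B$. The last one holds in particular if the mechanism never runs a deficit.

The welfare of the mechanism is $\SW:=\E[S+(B-S)x(B,S)]$, and the first best is $\OPT:=\E[\max\{S,B\}]$. We study
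\[
\asd:=\inf_{F_S,F_B:\ \OPT>0}\ \ \sup_{\text{seller-dominant mechanisms}}\ \frac{\SW}{\OPT}.
\]
A seller distribution with quantile function $Q$ is \emph{regular} if $u\mapsto uQ(u)$ is convex. For a positive density $f$ on an interval, this is the usual condition that the virtual cost $s+F_S(s)/f(s)$ is nondecreasing. We write $\areg$ for the infimum over regular $F_S$ and arbitrary $F_B$.

\subsection{Prior bounds and the open question}

Table~\ref{tab:prior} lists the known bounds. Blumrosen and Dobzinski~\cite{BD21} obtained $1-1/e$ from a random price. A series of improvements, including~\cite{CW23,LRW23}, ended with the exact fixed-price ratio of Jiang, Gao, and Cai~\cite{JGC26} and Lin et al.~\cite{LSD26}.

Dobzinski and Shaulker~\cite{DS26} passed that ratio by letting the buyer make an offer subject to a reserve. They asked for the exact guarantee when one party has a dominant strategy. Bellam and Nara~\cite{BN26} answered this, with a computer-assisted proof, for deterministic, ex post individually rational, strongly budget-balanced mechanisms in which that party is the seller. For randomized mechanisms, the best upper bound we know of was the second-best ratio of Liu, Qin, and Wang~\cite{LQW26}.

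\begin{table}[t]
\centering\small
\caption{Bounds on the seller-dominant welfare ratio.}\label{tab:prior}
\begin{tabularx}{\textwidth}{@{}lllX@{}}
\toprule
Work & Lower bound & Upper bound & Method\\
\midrule
Blumrosen--Dobzinski~\cite{BD21} & $1-1/e$ & -- & random fixed price\\
Jiang--Gao--Cai~\cite{JGC26}, Lin et al.~\cite{LSD26} & $0.7380$ & -- & optimal fixed price\\
Dobzinski--Shaulker~\cite{DS26} & $0.746$ & -- & offer with a reserve\\
Bellam--Nara~\cite{BN26} & $0.8015$ & -- & optimal reserve\\
Liu--Qin--Wang~\cite{LQW26} & -- & $0.8883$ & second best\\
\midrule
This paper, all sellers & $\rho_\flat\approx0.823$ & $\rho_\star\approx0.841$ & least sufficient trade\\
This paper, regular sellers & \multicolumn{2}{l}{$\rho_\star\approx0.841$ (exact)} & least sufficient trade\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Main result}

For $0\le w<1$, the \emph{equal-profit seller} $F_w$ has the quantile function $Q_w(u):=(1-w/u)_+$, extended continuously to $u=0$. For $b\ge0$ and $x\in[0,1]$ define
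\begin{gather*}
W_w(b):=\int_0^1\max\{b,Q_w(u)\}\dd u,\qquad
L^\star_w(b,x):=\int_x^1(b-Q_w(u))_+\dd u,\\
L^\flat_w(b,x):=\begin{cases}L^\star_w(b,x),&x\le w,\\[1mm]
\dfrac{1-x}{1-w}\,L^\star_w(b,w),&x\ge w.\end{cases}
\end{gather*}
For $\circ\in\{\star,\flat\}$ and $0<\rho<1$ put
\begin{equation}\label{eq:XJ}
X^\circ_{w,\rho}(b):=\min\bigl\{x\in[0,1]:L^\circ_w(b,x)\le(1-\rho)W_w(b)\bigr\},\qquad
J^\circ(w,\rho):=\int_0^1X^\circ_{w,\rho}(b)\dd b,
\end{equation}
and
\begin{equation}\label{eq:rho}
\rho_\circ:=\sup\bigl\{\rho\in(0,1):J^\circ(w,\rho)\le w\text{ for all }w\in[0,1)\bigr\}.
\end{equation}
Quadrature gives $\rho_\star\approx0.841$ and $\rho_\flat\approx0.823$. Section~\ref{sec:numerics} also gives a finite certificate for $\rho_\flat\ge0.81$.

A \emph{gross-substitutes market} has finitely many sellers and buyers. Seller $j$ owns good $j$ and values it at $S_j$, where the $S_j$ are independent and nonnegative with finite means. Buyer $i$ has a monotone gross-substitutes valuation $v_i$ on sets of goods, with $v_i(\emptyset)=0$. Welfare is the buyers' total value plus the sellers' values for the unsold goods. Double auctions and assignment markets are special cases.

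\begin{theorem}[Seller-dominant welfare ratio]\label{thm:main}
We have
\[
\areg=\rho_\star\qquad\text{and}\qquad\rho_\flat\le\asd\le\rho_\star .
\]
More precisely:
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item \emph{(Universal guarantee.)} Every gross-substitutes market has a mechanism that uses only the sellers' distributions and, for every profile of buyer valuations, obtains a $\rho_\flat$ fraction of the expected first-best welfare. If all sellers are regular, the fraction is $\rho_\star$.
\item \emph{(Implementation.)} In this mechanism, truth-telling is dominant and ex post individually rational for the sellers. The payments can be chosen to satisfy any one of the following. Expectations are over the sellers' values and the mechanism's coins only.
\begin{enumerate}[label=(\Roman*),leftmargin=2.5em]
\item Truth-telling is dominant and ex post individually rational for the buyers, and there is no expected deficit.
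\item Truth-telling is optimal in expectation and ex post individually rational for the buyers, and there is never a deficit.
\item Truth-telling is optimal and individually rational in expectation for the buyers, and the budget always balances exactly.
\end{enumerate}
\item \emph{(Tightness.)} For every $\rho>\rho_\star$ there is a bilateral instance, with a regular seller and values in $[0,1]$, on which every seller-dominant mechanism has $\SW<\rho\cdot\OPT$.
\end{enumerate}
\end{theorem}

With one buyer and one seller, each of (I)--(III) is seller-dominant. So for regular sellers, $\rho_\star$ is the exact ratio under each of the three sets of requirements, both in bilateral trade and over all gross-substitutes markets. Knowing the buyers' distributions does not improve it.

The theorem has two limitations. For irregular sellers it leaves a gap between $\rho_\flat$ and $\rho_\star$. Also, none of (I)--(III) combines exact budget balance with ex post participation of the buyers, as the class of~\cite{DS26,BN26} does. For the randomized version of that class we obtain only the upper bound $\rho_\star$.

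\subsection{Approach}

By the envelope formula, a buyer of value $b$ earns the rent $\int_0^bX$, so trade granted to low values is paid for at all higher values. We therefore take $X(b)$ as small as the welfare target permits. The welfare guarantee then holds by construction, and the difficulty moves to the budget.

The least expected payment that buys the item with probability $x$ is a convex function $\bar c(x)$. Fix $b$ and take a supporting line of $\bar c$ at $X(b)$. After rescaling, it is $u\mapsto u-w$. This line plays two roles. It shows that the budget constraint at $b$ follows from $\int_0^1X\le w$. It also shows that the seller's quantiles lie above those of $F_w$. Higher seller values make the welfare target easier to meet, so $X$ lies below the corresponding function for $F_w$, and the constraint follows from $J^\circ(w,\rho)\le w$. For an irregular seller, the cost $\bar c$ is attained by lotteries that do not select the lowest seller values. A coupling bounds the resulting loss by $L_w^\flat$.

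In a market, each seller's bilateral rule becomes a reserve for his good, and the goods are allocated efficiently subject to these reserves. Two submodularity inequalities charge the loss of the market to the bilateral losses, and the bilateral welfare terms to the welfare of the market.

\subsection{Further related work and organization}

Imposing a welfare target separately for each value of one agent is a recurring idea~\cite{BD21,LRW23,LQW26}. The closest precedent for our construction is the canonical random reserve of~\cite{BN26}, which is the smallest one meeting all such targets. Equal-profit sellers are the hard instances for offer mechanisms in~\cite{DS24,BN26}. Ironing and the envelope formula are due to Myerson~\cite{Mye81}.

Running a VCG auction among the buyers with prices for the sellers' goods is a standard device~\cite{BD14,DFL21}. So is moving between expected and realized payments~\cite{BCWZ17}. For multidimensional buyers, the best previous welfare constant we know of is $1/2$. Braun and Kesselheim~\cite{BK21} obtain it with dominant strategies and exact budget balance for the larger class of XOS valuations, using the buyers' priors. Bergemann et al.~\cite{BCWWX26} obtain half of the gains from trade with Bayesian mechanisms. The ratio $0.888$ of~\cite{LQW26} extends to matching markets with scalar values and known priors. Dominant-strategy mechanisms that retain money are studied in~\cite{BNS26}.

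Section~\ref{sec:prelim} introduces offer schedules and price lotteries. Section~\ref{sec:reduction} constructs a good schedule for every seller, and Section~\ref{sec:markets} turns schedules into market mechanisms. Section~\ref{sec:ratio} collects the guarantee and evaluates it. Section~\ref{sec:extremal} proves tightness.

\section{Preliminaries and procurement geometry}\label{sec:prelim}

\subsection{Conventions and offer schedules}

Fix a seller distribution $F$ and a target $\rho\in(0,1)$. Write $\lambda:=1-\rho$ and $W(b):=\E[\max\{b,S\}]$. Let $Q(u):=\inf\{s:F(s)\ge u\}$ for $0<u\le1$. We set $Q(0):=-1$, a price that no seller accepts.

An \emph{offer schedule} is a random nondecreasing function $\sigma:[0,\infty)\to[-1,\infty)$, independent of $S$, with $\sigma(b)\le b$. The seller is offered $\sigma(b)$ when the buyer's value is $b$. The schedule is \emph{$\rho$-admissible} if, for every $b\ge0$,
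\begin{align}
\E\bigl[(b-S)_+\one\{S>\sigma(b)\}\bigr]&\le\lambda W(b),\label{eq:adm-welfare}\\
\int_0^b\Pp\bigl(S\le\sigma(y)\bigr)\dd y&\le\E\bigl[(b-\sigma(b))\one\{S\le\sigma(b)\}\bigr].\label{eq:adm-budget}
\end{align}
The first condition bounds the lost welfare. The second says that the buyer's rent fits into what remains after the seller is paid.

\subsection{Procurement cost and price lotteries}

Let $c(u):=uQ(u)$ on $[0,1]$. This function is nonnegative and lower semicontinuous, and $c(0)=0$. Let $\bar c$ be its greatest convex minorant. We use one of two closed sets of quantiles:
\begin{itemize}
\item $K^\flat$ consists of $0$, $1$, and the points of $(0,1)$ with no neighborhood on which $\bar c$ is affine.
\item If $F$ is regular, $K^\star:=\{0\}\cup[q_0,1]$, where $q_0\ge0$ is the mass of the lowest point of the support.
\end{itemize}
Whenever $\circ=\star$, we assume that $F$ is regular.

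\begin{lemma}[Quantiles attained by prices]\label{lem:K}
Let $K=K^\circ$. The function $\bar c$ is finite and affine on the closure of each component of $[0,1]\setminus K$. Every $q\in K$ satisfies $c(q)=\bar c(q)$, and satisfies $F(Q(q))=q$ if $Q(q)<\infty$.
\end{lemma}

\begin{proof}
For $K^\star$ we have $c=\bar c$, and $c$ is linear on $[0,q_0]$. For $K^\flat$, recall that the convex minorant of a lower semicontinuous function agrees with it at the endpoints and is affine near every interior point where the two differ. If $Q(1)=\infty$, then $\bar c(u)\to\infty$ as $u\uparrow1$, so no component ends at $1$.

For the last claim, the case $q=0$ is our convention. Suppose that $q>0$ and $q':=F(Q(q))>q$. Then $Q(q')=Q(q)$, so $(q,\bar c(q))$ is an interior point of the segment from $(0,0)$ to $(q',c(q'))$. The convex function $\bar c$ lies below this segment and touches it at $q$, so it is linear on $[0,q']$. This excludes $q\in K^\flat$. In the regular case it makes $Q$ constant on $(0,q']$, so $q<q_0$, which excludes $q\in K^\star$.
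\end{proof}

For $x\in[0,1]$, let $x^-\le x\le x^+$ be the nearest points of $K^\circ$ on either side. Draw $\theta$ uniformly from $[0,1]$ and set
\[
\xi(x):=\begin{cases}x^+,&\theta\,(x^+-x^-)\le x-x^-,\\ x^-,&\text{otherwise.}\end{cases}
\]
For fixed $\theta$, the map $\xi$ is nondecreasing. By Lemma~\ref{lem:K}, for $x<1$,
\begin{equation}\label{eq:lottery}
F\bigl(Q(\xi(x))\bigr)=\xi(x),\qquad\E[\xi(x)]=x,\qquad\E\bigl[c(\xi(x))\bigr]=\bar c(x).
\end{equation}
Thus the random price $Q(\xi(x))$ buys the item with probability $x$ at expected cost $\bar c(x)$. At buyer value $b$ it loses the welfare
\begin{equation}\label{eq:loss}
L^\circ(b,x):=\E\int_{\xi(x)}^1(b-Q(u))_+\dd u=\E\bigl[(b-S)_+\one\{S>Q(\xi(x))\}\bigr].
\end{equation}
Since $\xi(x)$ is monotone in $x$ and has mean $x$, the loss is nonincreasing and $b$-Lipschitz in $x$. Moreover, $L^\circ(b,x)\le(1-x)b$.

\section{Reduction to a one-parameter family}\label{sec:reduction}

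\subsection{The worst-case seller}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $0\le w<1$, and suppose that $\bar c(u)\ge u-w$ on $[0,1]$. Then, for all $b\ge0$ and $x\in[0,1]$,
\[
W(b)\ge W_w(b)\qquad\text{and}\qquad L^\circ(b,x)\le L^\circ_w(b,x).
\]
\end{lemma}

\begin{proof}
The hypothesis gives $Q\ge Q_w$ on $(0,1]$, and hence $W\ge W_w$. If $\circ=\star$, the lottery is nontrivial only on $(0,q_0)$, where $Q$ is constant. So $L^\star(b,x)=\int_x^1(b-Q)_+\le L^\star_w(b,x)$.

Now let $\circ=\flat$. Put $g(u):=(b-Q_w(u))_+$ and $D:=\int_w^1g$. The function $g$ is nonincreasing and at most $b$. Therefore
\begin{equation}\label{eq:two-lines}
L^\flat_w(b,x)=\max\Bigl\{(w-x)b+D,\ \frac{1-x}{1-w}D\Bigr\},\qquad
\int_q^1g\le\frac{1-q}{1-w}D\quad(q\ge w).
\end{equation}
If $x^+\le w$, then $L^\flat(b,x)\le\E[(w-\xi(x))b+D]=(w-x)b+D$. If $x^-\ge w$, then $L^\flat(b,x)\le\E\int_{\xi(x)}^1g\le\frac{1-x}{1-w}D$.

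It remains to treat $x^-<w<x^+$. For $z\in(0,1)$, couple the quantiles
\[
u:=x^-+z(x^+-x^-)\qquad\text{and}\qquad u':=w+z(x^+-w)\ge u.
\]
The function $\bar c$ is affine on $[x^-,x^+]$, with $\bar c(x^-)\ge0$ and $\bar c(x^+)\ge x^+-w$. Hence $\bar c(u)\ge z(x^+-w)=u'-w$, and
\[
Q(u)\ge\frac{\bar c(u)}{u}\ge\frac{u'-w}{u'}=Q_w(u').
\]
So the average of $(b-Q)_+$ over $[x^-,x^+]$ is at most the average $a$ of $g$ over $[w,x^+]$. Since $\xi(x)=x^-$ with probability $(x^+-x)/(x^+-x^-)$, we obtain
\[
L^\flat(b,x)\le\ell(x),\qquad\text{where}\quad\ell(y):=(x^+-y)a+\int_{x^+}^1g .
\]
The function $\ell$ is affine with slope $-a\ge-b$, and $\ell(w)=D$. Thus $\ell(x)\le(w-x)b+D$ if $x\le w$. The bound $\ell(y)\le\frac{1-y}{1-w}D$ holds at $y=w$, and at $y=x^+$ by \eqref{eq:two-lines}. So it holds at $y=x$ if $x\ge w$.
\end{proof}

\begin{lemma}[Properties of the benchmark]\label{lem:benchmark}
Let $\circ\in\{\star,\flat\}$.
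\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item The function $X^\circ_{w,\rho}(b)$ is at most $\rho$ and is nondecreasing in $b$, $w$ and $\rho$. Also $J^\circ(0,\rho)=0$.
\item We have $\rho_\flat\le\rho_\star<1$, and $J^\circ(w,\rho_\circ)\le w$ for all $w\in[0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound by $\rho$ follows from $L^\circ_w(b,x)\le(1-x)b\le(1-x)W_w(b)$. Monotonicity in $\rho$ is immediate. The loss \eqref{eq:loss} of the seller $F_w$ is exactly $L^\circ_w$. Its cost $(u-w)_+$ satisfies the hypothesis of Lemma~\ref{lem:comparison} for every $w'\ge w$, which gives monotonicity in $w$. Since $Q_0\equiv1$, no welfare is lost when $w=0$ and $b\le1$, so $J^\circ(0,\rho)=0$.

For monotonicity in $b$, fix $x$ and put $h(b):=L_w^\circ(b,x)-\lambda W_w(b)$. It suffices to show that $\{h\le0\}$ is an interval containing $0$. For $L^\star_w$, the loss vanishes when $b\le Q_w(x)$. Beyond that point, $h(b)=\rho W_w(b)-bx-\int_x^1Q_w$ is convex, which proves the claim. This also covers $L_w^\flat$ for $x\le w$. For $x>w$, let $m_w$ be the mean of $F_w$ and put
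\[
D_w(b):=L^\star_w(b,w)=W_w(b)-m_w-wb .
\]
Then $h(b)=\bigl(\frac{1-x}{1-w}-\lambda\bigr)D_w(b)-\lambda(m_w+wb)$. This function is either nonpositive everywhere, or convex with $h(0)\le0$.

(ii) By \eqref{eq:two-lines} we have $L^\flat_w\ge L^\star_w$, so $\rho_\flat\le\rho_\star$. The sets in \eqref{eq:rho} are nonempty by Section~\ref{sec:numerics}. If $\rho_n\uparrow\rho$, the increasing limit of $X^\circ_{w,\rho_n}(b)$ satisfies the constraint in \eqref{eq:XJ} for $\rho$, so it equals $X^\circ_{w,\rho}(b)$. For $0<w<1$ and $\rho\uparrow1$, the same argument gives $J^\star(w,\rho)\to\int_0^1F_w=w-w\log w>w$. Hence $\rho_\star<1$. Monotone convergence now shows that the suprema in \eqref{eq:rho} are attained.
\end{proof}

\subsection{The least sufficient schedule}

\begin{proposition}[Admissible schedules]\label{prop:schedule}
Every seller distribution has a $\rho_\flat$-admissible offer schedule. Every regular one has a $\rho_\star$-admissible offer schedule.
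\end{proposition}

\begin{proof}
Let $\rho=\rho_\circ$, and define
\begin{equation}\label{eq:schedule}
\widehat X(b):=\sup_{y\le b}\ \min\bigl\{x:L^\circ(y,x)\le\lambda W(y)\bigr\},\qquad
\sigma(b):=\min\bigl\{b,\ Q\bigl(\xi(\widehat X(b))\bigr)\bigr\}.
\end{equation}
The function $\widehat X$ is nondecreasing. It is at most $\rho$ because $L^\circ(y,x)\le(1-x)W(y)$. So $\sigma$ is an offer schedule.

\emph{Welfare.} Capping the price at $b$ discards only sellers with $S>b$. Hence the left side of \eqref{eq:adm-welfare} equals $L^\circ(b,\widehat X(b))$, which is at most $\lambda W(b)$.

\emph{Budget.} Fix $b$ and write $x:=\widehat X(b)$. We claim that
\begin{equation}\label{eq:key}
\int_0^b\widehat X(y)\dd y\le bx-\bar c(x).
\end{equation}
If $\bar c(x)=0$, this follows from the monotonicity of $\widehat X$. Otherwise $0<x<1$, and $\bar c$ has a supporting line $\kappa(u-w)$ at $x$. Since $\bar c(0)=0<\bar c(x)$, we have $\kappa>0$ and $0\le w<x$. The construction and the claim are unaffected by a common rescaling of all values, so we may assume that $\kappa=1$.

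Lemma~\ref{lem:comparison} shows that the minimum in \eqref{eq:schedule} is at most $X^\circ_{w,\rho}(y)$. The latter is nondecreasing in $y$, so $\widehat X\le X^\circ_{w,\rho}$. Therefore
\[
\int_0^b\widehat X+(1-b)x\ \le\ \int_0^1\widehat X\ \le\ J^\circ(w,\rho)\ \le\ w .
\]
The first inequality holds both for $b\le1$ and for $b>1$, because $\widehat X$ is nondecreasing and $\widehat X(b)=x$. Since $\bar c(x)=x-w$, this proves \eqref{eq:key}.

Finally, \eqref{eq:lottery} gives $\Pp(S\le\sigma(y))\le\widehat X(y)$ and
\[
\E\bigl[(b-\sigma(b))\one\{S\le\sigma(b)\}\bigr]
=\E\bigl[(b-Q(\xi(x)))_+\,\xi(x)\bigr]\ge bx-\bar c(x).
\]
Together with \eqref{eq:key}, these two facts yield \eqref{eq:adm-budget}.
\end{proof}

\section{From offer schedules to markets}\label{sec:markets}

\subsection{Reserves}

Given a schedule $\sigma$, the \emph{reserve} of a seller who reports $s$ is
\[
t(s):=\inf\{b\ge0:\sigma(b)\ge s\}\in[s,\infty].
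\]
The next lemma restates admissibility in terms of reserves, for both ways of breaking a tie.

\begin{lemma}[Bilateral inequalities]\label{lem:reserve}
Let $\sigma$ be $\rho$-admissible and let $b\ge0$. Let the sale event $A$ and the price $\pi$ be either $A=\{t(S)<b\}$ and $\pi=\sigma(b-)$, with $\sigma(0-):=-1$, or $A=\{t(S)\le b\}$ and $\pi=\sigma(b+)$. Then $\pi\le b$, every report below $\pi$ leads to a sale, and no report above $\pi$ does. Moreover,
\begin{align}
\rho\,\E\bigl[(b-S)_+\one_{A^c}\bigr]&\le\lambda\,\E\bigl[b\one_A+S\one_{A^c}\bigr],\label{eq:local-welfare}\\
\E[\pi\one_A]&\le\E[t(S)\one_A].\label{eq:local-budget}
\end{align}
\end{lemma}

\begin{proof}
The case $A=\{t(S)<0\}=\emptyset$ is trivial. Otherwise $A$ is the monotone limit of the events $\{S\le\sigma(y)\}$, as $y\uparrow b$ in the first case and as $y\downarrow b$ in the second. This gives the assertions about $\pi$. By dominated convergence, \eqref{eq:adm-welfare} and \eqref{eq:adm-budget} hold with $A$ and $\pi$ in place of $\{S\le\sigma(b)\}$ and $\sigma(b)$.

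Since $S\le b$ on $A$, we have $\max\{b,S\}=b\one_A+S\one_{A^c}+(b-S)_+\one_{A^c}$. So \eqref{eq:adm-welfare} becomes \eqref{eq:local-welfare}. Since $\int_0^b\one\{S\le\sigma(y)\}\dd y=(b-t(S))\one_A$, condition \eqref{eq:adm-budget} becomes \eqref{eq:local-budget}.
\end{proof}

\subsection{Two substitutes inequalities}

Fix the buyers' valuations. An allocation is a tuple $(Z_i)$ of disjoint sets of goods, and $Z:=\bigcup_iZ_i$ is the set of goods sold. For a vector $t$ of reserves in $[0,\infty]$, write $t(Z):=\sum_{j\in Z}t_j$ and
\begin{equation}\label{eq:H}
H(t):=\max_{(Z_i)}\Bigl(\sum_iv_i(Z_i)-t(Z)\Bigr).
\end{equation}
We use two known facts. The aggregate valuation $Z\mapsto\max\sum_iv_i(Z_i)$ of gross-substitutes buyers is again gross substitutes~\cite{LLN06}. The indirect utility of a gross-substitutes valuation is a submodular function of the prices~\cite{AM02}. So $H$ is submodular; an infinite reserve acts as a sufficiently large finite one. Changing one coordinate at a time gives
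\begin{equation}\label{eq:submodular}
H(t')-H(t)\le\sum_j\bigl(H(t_j',t_{-j})-H(t)\bigr)\qquad\text{if }t'\ge t\text{ or }t'\le t.
\end{equation}

The \emph{critical value} of good $j$ is $B_j:=H(0,t_{-j})-H(\infty,t_{-j})\ge0$. It does not depend on $t_j$, and
\begin{equation}\label{eq:critical}
H(y,t_{-j})=H(\infty,t_{-j})+(B_j-y)_+ .
\end{equation}
A maximizer of \eqref{eq:H} sells good $j$ if $t_j<B_j$ and does not sell it if $t_j>B_j$.

\begin{lemma}[Charging]\label{lem:charging}
Let $s\le t$ be the vector of seller values, and let $(Z_i)$ attain $H(t)$. Let $\SW(s)$ be the welfare of this allocation and $\OPT(s)$ the first-best welfare. Then
\begin{align}
\sum_{j\in Z_i}B_j&\le v_i(Z_i)\quad\text{for every buyer }i,\label{eq:charge-sold}\\
\OPT(s)-\SW(s)&\le\sum_{j\notin Z}(B_j-s_j)_+ .\label{eq:charge-unsold}
\end{align}
\end{lemma}

\begin{proof}
First obtain $t'$ by raising the reserves in $Z_i$ to infinity. Deleting $Z_i$ from the allocation gives $H(t')\ge H(t)-v_i(Z_i)+t(Z_i)$. By \eqref{eq:submodular} and \eqref{eq:critical}, we also have $H(t')\le H(t)-\sum_{j\in Z_i}(B_j-t_j)$. Together these give \eqref{eq:charge-sold}.

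Next obtain $t'$ by lowering $t_j$ to $s_j$ for every $j\notin Z$. By \eqref{eq:submodular} and \eqref{eq:critical}, we have $H(t')\le H(t)+\sum_{j\notin Z}(B_j-s_j)_+$. Lowering the remaining reserves to $s$ raises $H$ by at most $t(Z)-s(Z)$. Now \eqref{eq:charge-unsold} follows from
\[
\OPT(s)=\sum_js_j+H(s),\qquad\SW(s)=\sum_js_j+H(t)+t(Z)-s(Z).\qedhere
\]
\end{proof}

\subsection{The market mechanism}

\begin{proposition}[Lossless extension]\label{prop:market}
Suppose that every seller in a gross-substitutes market has a $\rho$-admissible schedule. Then some mechanism obtains a $\rho$ fraction of the expected first-best welfare for every profile of buyer valuations, and it has the implementations in Theorem~\ref{thm:main}(b).
\end{proposition}

\begin{proof}
Draw the schedules independently, and convert the report of each seller $j$ into its reserve $t_j$. Choose a maximizer of \eqref{eq:H}, breaking ties by a fixed order on allocations.

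Fix the buyers' reports and the reserves $t_{-j}$. The first best-scoring allocation among those that sell $j$ does not depend on $t_j$. Neither does the first among those that do not sell $j$. Hence the event $\{j\in Z\}$ is either $\{t_j<B_j\}$ or $\{t_j\le B_j\}$. The choice between the two, the number $B_j$, and the recipient of good $j$ are all determined by $t_{-j}$ and the buyers' reports. They are therefore independent of the value and the schedule of seller $j$, and Lemma~\ref{lem:reserve} applies conditionally with $b=B_j$.

\emph{Sellers.} If good $j$ is sold, pay its seller the price $\pi_j$ of Lemma~\ref{lem:reserve}. This is a threshold price that does not depend on his report. So truth-telling is dominant and individually rational for every outcome of the coins.

\emph{Welfare.} Apply \eqref{eq:charge-unsold}, then \eqref{eq:local-welfare} for each seller, then \eqref{eq:charge-sold}:
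\[
\rho\,\E[\OPT(S)-\SW(S)]
\le\rho\,\E\sum_{j\notin Z}(B_j-S_j)_+
\le\lambda\,\E\Bigl[\sum_{j\in Z}B_j+\sum_{j\notin Z}S_j\Bigr]
\le\lambda\,\E[\SW(S)].
\]
Since $\rho+\lambda=1$, this says that $\E[\SW(S)]\ge\rho\,\E[\OPT(S)]$.

\emph{Payments (I).} Let $H^{-i}$ be the function \eqref{eq:H} with buyer $i$ removed. Charge her the VCG payment $p_i:=H^{-i}(t)-H(t)+v_i(Z_i)$. The reserves do not depend on her report, so truth-telling is dominant. The inequalities $H(t)-v_i(Z_i)+t(Z_i)\le H^{-i}(t)\le H(t)$ give $t(Z_i)\le p_i\le v_i(Z_i)$. The recipient of good $j$ is fixed by the conditioning, so \eqref{eq:local-budget} can be summed over the goods that go to buyer $i$:
\begin{equation}\label{eq:buyer-budget}
\E[\pi(Z_i)]\le\E[t(Z_i)]\le\E[p_i]\le\E[v_i(Z_i)].
\end{equation}
Summing over $i$ shows that there is no expected deficit.

\emph{Payments (II).} Charge buyer $i$ the amount $\pi(Z_i)+\eta_i\bigl(v_i(Z_i)-\pi(Z_i)\bigr)$. By \eqref{eq:buyer-budget}, we can choose $\eta_i\in[0,1]$, depending only on the buyers' reports, so that her expected payment is $\E[p_i]$. Her expected utility from each report is then the same as in (I). By $\pi_j\le B_j$ and \eqref{eq:charge-sold}, we always have $\pi(Z_i)\le v_i(Z_i)$. So her payment always covers her sellers' receipts and never exceeds her value.

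\emph{Payments (III).} Buyer $i$ pays $\pi(Z_i)$ to her sellers, and she pays the fee $\E[p_i-\pi(Z_i)]\ge0$ to one fixed seller. The fee does not depend on any seller's report, and her expected payment is again $\E[p_i]$. All money stays with the traders.
\end{proof}

In bilateral trade, version (II) is an offer mechanism with a surcharge. The buyer's report selects a price, or a lottery over two prices. The seller accepts or rejects, and upon trade the buyer pays the price plus the surcharge.

\section{The approximation ratio}\label{sec:ratio}

\subsection{The universal guarantee}

\begin{theorem}[Universal guarantee]\label{thm:universal}
Parts (a) and (b) of Theorem~\ref{thm:main} hold. In particular, $\asd\ge\rho_\flat$ and $\areg\ge\rho_\star$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:market} to the schedules of Proposition~\ref{prop:schedule}. With one buyer and one seller, the resulting mechanisms satisfy \eqref{eq:seller}--\eqref{eq:budget}. Their guarantee holds for every value $b$, and hence for every $F_B$.
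\end{proof}

\subsection{Numerical value}\label{sec:numerics}

For $0<w<1$, the equal-profit seller has $F_w(s)=w/(1-s)$ on $[0,1-w]$. Thus
\[
m_w=1-w+w\log w,\qquad
W_w(b)=\begin{cases}m_w-w\log(1-b),&b\le1-w,\\ b,&b\ge1-w.\end{cases}
\]
The value $X^\star_{w,\rho}(b)$ is the least $x\ge0$ with $bx+\int_x^1Q_w\ge\rho W_w(b)$. Here $\int_x^1Q_w$ equals $m_w$ for $x\le w$, and $1-x+w\log x$ for $x\ge w$. By \eqref{eq:two-lines},
\begin{equation}\label{eq:Xflat}
X^\flat_{w,\rho}(b)=\max\Bigl\{0,\ \frac{\rho W_w(b)-m_w}{b},\ 1-\frac{(1-w)(1-\rho)W_w(b)}{W_w(b)-m_w-wb}\Bigr\}.
\end{equation}
Quadrature gives $\rho_\star\approx0.841$, with the binding parameter near $w=0.58$, and $\rho_\flat\approx0.823$, with the binding parameter near $w=0.52$. These decimals are not interval-certified, and the proofs do not use them.

A lower bound on $\rho_\flat$ needs only finitely many evaluations, because $J^\flat$ is nondecreasing in $w$. Let $w_0>w_1>\cdots$ be the sequence
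\begin{gather*}
.81,\ .745,\ .70,\ .665,\ .635,\ .61,\ .59,\ .57,\ .552,\ .534,\ .516,\ .498,\ .48,\\
.462,\ .442,\ .42,\ .395,\ .367,\ .335,\ .30,\ .252,\ .20,\ .125,\ .06,\ .04,\ 0.
\end{gather*}
Integrating \eqref{eq:Xflat} gives $J^\flat(w_k,0.81)\le w_{k+1}$ for each consecutive pair. For example, $J^\flat(.534,0.81)\approx.5145$, and the integrand vanishes for $w=.04$. Hence $J^\flat(w,0.81)\le w$ on each interval $[w_{k+1},w_k]$. For $w\ge0.81$ the same inequality follows from $X^\flat_{w,\rho}\le\rho$. Thus $\rho_\flat\ge0.81$, which already exceeds the ratio $0.8015\ldots$ of~\cite{BN26}.

\section{Matching extremal distributions}\label{sec:extremal}

Fix $\rho\in(\rho_\star,1)$. By \eqref{eq:rho} there is a $w$ with $J^\star(w,\rho)>w$, and $w>0$ by Lemma~\ref{lem:benchmark}. Write $X_\star:=X^\star_{w,\rho}$.

\subsection{The seller}

Take $F_S=F_w$. This seller is regular because $uQ_w(u)=(u-w)_+$.

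\begin{lemma}[Rent bound]\label{lem:rent}
Every seller-dominant mechanism for $F_w$ satisfies $\int_0^1X(b)\dd b\le w$.
\end{lemma}

\begin{proof}
By \eqref{eq:seller} and the envelope formula, $r(1,s)\ge s\,x(1,s)+\int_s^{1-w}x(1,y)\dd y$ for $s\le1-w$. The seller has an atom of mass $w$ at zero and the density $f(s)=w/(1-s)^2$ on $(0,1-w)$, where $sf(s)+F_w(s)=f(s)$. By Tonelli's theorem,
\[
\E[r(1,S)]\ge\int_0^{1-w}\bigl(sf(s)+F_w(s)\bigr)x(1,s)\dd s=X(1)-w\,x(1,0)\ge X(1)-w .
\]
So \eqref{eq:budget} gives $X(1)-P(1)\le w$. By \eqref{eq:buyer} and the envelope formula, $X(1)-P(1)\ge\int_0^1X$.
\end{proof}

\subsection{The buyer}

Among all ways to trade with probability $x$, the best is to trade with the lowest $x$ fraction of the seller values. So the welfare of any mechanism at buyer value $b$ is at most $G_b(X(b))$, where
\[
G_b(x):=bx+\int_x^1Q_w(u)\dd u .
\]
This function is concave, with derivative $b-Q_w(x)$. For $x\le F_w(b)$ it equals $W_w(b)-L_w^\star(b,x)$.

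Let $I:=\{b\in[0,1]:X_\star(b)>0\}$. This is an interval of positive length, since $J^\star(w,\rho)>0$. For $b\in I$, the constraint in \eqref{eq:XJ} is tight and $X_\star(b)\le F_w(b)$. Hence $G_b(X_\star(b))=\rho W_w(b)$. With $d(b):=b-Q_w(X_\star(b))\ge0$, concavity gives
\begin{equation}\label{eq:tangent}
G_b(x)\le\rho W_w(b)+d(b)\bigl(x-X_\star(b)\bigr)\qquad(b\in I,\ 0\le x\le1).
\end{equation}
At $x=F_w(b)$ the left side equals $W_w(b)$, so $d(b)\ge(1-\rho)m_w>0$. We let $F_B$ have the density $\gamma/d(b)$ on $I$, where $\gamma>0$ is the normalizing constant.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a) and (b) are Theorem~\ref{thm:universal}. For part (c) it suffices to consider $\rho<1$. Take any seller-dominant mechanism for the pair $(F_w,F_B)$ just constructed. By \eqref{eq:tangent} and Lemma~\ref{lem:rent},
\[
\SW-\rho\cdot\OPT
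\le\gamma\int_I\frac{G_b(X(b))-\rho W_w(b)}{d(b)}\dd b
\le\gamma\int_I\bigl(X(b)-X_\star(b)\bigr)\dd b
\le\gamma\bigl(w-J^\star(w,\rho)\bigr)<0 .
\]
Letting $\rho\downarrow\rho_\star$ gives $\asd\le\areg\le\rho_\star$. Theorem~\ref{thm:universal} supplies the lower bounds.
\end{proof}

\section{Conclusion}

With a dominant strategy for the seller and no expected deficit at any buyer value, the optimal welfare guarantee is exactly $\rho_\star\approx0.841$ for regular sellers. For arbitrary sellers it is at least $\rho_\flat\approx0.823$. These guarantees require no prior about the buyers, and they hold in every gross-substitutes market.

Three cases remain open: the exact constant for irregular sellers, the exact constant when strong budget balance and ex post participation are imposed together, and the mirror problem in which the buyer has the dominant strategy. Our comparison argument does not transfer directly to the last case, because lowering the buyer's values reduces both the loss and the benchmark against which it is measured.

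\end{document}
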